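# A pathwise proof of the Bezemek–Heldman theorems on importance sampling for interacting diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bezemek and Heldman showed that subsolutions of a Hamilton–Jacobi–Bellman equation on Wasserstein space give efficient importance sampling schemes for weakly interacting diffusions. We derive both of their main theorems from one pathwise formula for the estimator. For a subsolution, the formula bounds the estimator by a constant, and the log-efficiency theorem follows at once. For a solution, it shows that the normalized estimator is one minus a small martingale, up to a smaller error. This gives vanishing relative error without the asymptotic expansions assumed in the original proof.

## 1. Setting and results

### 1.1 The estimator

Let $\mathcal P_2$ be the space of probability measures on $\mathbb R^d$ with finite second moment, with the 2-Wasserstein metric. For $x\in(\mathbb R^d)^N$ put $\mu_x=\frac1N\sum_i\delta_{x_i}$. On $[s,T]$ consider

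$$
dX^i_t=b(X^i_t,\mu_{X_t})\,dt+\sigma(X^i_t,\mu_{X_t})\,dW^i_t,\qquad X^i_s=y_i,\quad 1\le i\le N. \tag{1}
$$

Put $a=\sigma\sigma^\top$ and $\nu_N=\frac1N\sum_{i\le N}\delta_{y_i}$. Matrices carry the Frobenius norm. The quantity to be estimated is

$$p_N=\mathbb E\,e^{-NG(\mu_{X_T})}.$$

Our standing assumption is:

**(H)** The functions $b$, $\sigma$ and $G:\mathcal P_2\to(-\infty,\infty]$ are Borel, and $\sigma$ is bounded. For each $N$, (1) has a weak solution, unique in law, and $p_N>0$.

We write $f\in C^{1,2}$ if $f(t,\mu)$, $\partial_tf$ and the Lions derivatives $\partial_\mu f[z]$, $\partial_z\partial_\mu f[z]$, $\partial_\mu^2f[z,z']$ exist and are jointly continuous. We write $f\in C^{1,2}_b$ if, in addition, $f$ and these three Lions derivatives are bounded. Define

$$
\begin{aligned}
\mathcal Lf&=\partial_tf+\int\Big(b\cdot\partial_\mu f[z]+\tfrac12\,a:\partial_z\partial_\mu f[z]\Big)\,\mu(dz),\\
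\Gamma(f,g)&=\int\sigma^\top\partial_\mu f[z]\cdot\sigma^\top\partial_\mu g[z]\,\mu(dz),\qquad \Gamma(f)=\Gamma(f,f),\\
\Delta f&=\tfrac12\int a:\partial^2_\mu f[z,z]\,\mu(dz),
\end{aligned}
$$

with coefficients evaluated at $(z,\mu)$. Call $\Psi\in C^{1,2}$ a *subsolution* if, for some constant $C$,

$$
\mathcal L\Psi\ge\tfrac12\Gamma(\Psi)\ \text{ for }t<T,\qquad \Psi(T,\cdot)\le G,\qquad |\partial_\mu\Psi|\le C,\qquad \|\partial_\mu^2\Psi(t,\mu)\|_{L^2(\mu\otimes\mu)}\le C. \tag{2}
$$

This is [BH, Definition 2.1] without its growth condition on $\partial_z\partial_\mu\Psi$.

The scheme based on $\Psi$ simulates

$$
d\hat X^i_t=b(\hat X^i_t,\mu_t)\,dt+\sigma(\hat X^i_t,\mu_t)\,(v^i_t\,dt+dW^i_t),\qquad \hat X^i_s=y_i,
$$

where $\mu_t=\mu_{\hat X_t}$ and $v^i_t=-\sigma^\top(\hat X^i_t,\mu_t)\,\partial_\mu\Psi(t,\mu_t)[\hat X^i_t]$. One sample of the estimator is

$$
Y_N=e^{-NG(\mu_T)}Z,\qquad Z=\exp\Big(-\sum_i\int_s^Tv^i_t\cdot dW^i_t-\frac12\sum_i\int_s^T|v^i_t|^2dt\Big).
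$$

The controls are bounded. By Girsanov's theorem, the controlled system therefore has a weak solution, unique in law, and $\mathbb EY_N=p_N$. Put

$$R_N=\mathbb EY_N^2/p_N^2\ \ge1.$$

The average of $n$ independent samples has relative error $\sqrt{(R_N-1)/n}$. Finally, we abbreviate

$$\mathcal Af=\mathcal Lf-\Gamma(\Psi,f).$$

### 1.2 The known theorems

Assumptions 1.1 and 2.3 of [BH] imply (H). They also require that $\nu_N\to\nu$, that $G$ be bounded and continuous, and that the hypotheses of the large deviation principle of [BDF] hold. In that setting [BH] defines

$$\gamma_j=-\lim_{N\to\infty}\frac1N\log\mathbb E\,e^{-jNG(\mu_{X_T})},\qquad j=1,2.$$

**Theorem A** ([BH, Theorem 2.4]). *Under these assumptions, for every subsolution $\Psi$,*

$$\liminf_{N\to\infty}-\frac1N\log R_N\ge\Psi(s,\nu)-\gamma_1.$$

*If $\Psi(s,\nu)\ge\gamma_2-\gamma_1$, the exponential growth rate of $R_N$ is at most the rate $2\gamma_1-\gamma_2$ of standard Monte Carlo. If $\Psi(s,\nu)=\gamma_1$, the scheme is log-efficient: $\frac1N\log R_N\to0$.*

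We read the statement as it is proved in [BH]: $\nu_N\to\nu$ in $\mathcal P_2$, and the "lim" printed in the first inequality is a lower limit. The appendix shows that the statement would be false with only weak convergence of $\nu_N$, and that the limit need not exist.

The second theorem concerns $\Psi=\phi_0$, where $\phi_0,\phi_1\in C_b^{1,2}$ solve

$$
\mathcal L\phi_0=\tfrac12\Gamma(\phi_0),\quad \phi_0(T,\cdot)=G;\qquad\quad \mathcal A\phi_1=-\Delta\phi_0,\quad\phi_1(T,\cdot)=0. \tag{3}
$$

In addition to (3), [BH] assumes the following. The drift $b$ has linear growth. The $N$-dependent equations on $\mathcal P_2$ for $-\frac1N\log p_N$ and $-\frac1N\log\mathbb EY_N^2$ have classical solutions, with expansions $\sum_{j\le k}N^{-j}\phi_j+o(N^{-k})$ and $\sum_{j\le k}N^{-j}\xi_j+o(N^{-k})$. The coefficients are the unique $C_b^{1,2}$ solutions of the equations obtained by matching powers of $N$, and have stochastic representations for $j\ge1$. The equations are (3) and (9) below.

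**Theorem B** ([BH, Theorem 2.5]). *If these hypotheses hold with $k=1$, then $R_N\to1$. If they hold with $k=2$, then*

$$N(R_N-1)\longrightarrow\int_s^T\Gamma(\phi_1)(t,\bar\mu_t)\,dt,$$

*where $\bar\mu_t$ is the law of $\bar X_t$, and $\bar X$ is a square-integrable solution of the McKean–Vlasov equation*

$$
d\bar X_t=\big(b(\bar X_t,\bar\mu_t)-a(\bar X_t,\bar\mu_t)\,\partial_\mu\phi_0(t,\bar\mu_t)[\bar X_t]\big)\,dt+\sigma(\bar X_t,\bar\mu_t)\,dW_t,\qquad \bar X_s\sim\nu.
$$

### 1.3 What we prove

**Theorem 1.** *Assume (H) and let $\Psi$ be a subsolution. Put $K=\frac12C\|a\|_\infty(T-s)$. For every $N$,*

$$Y_N\le e^{-N\Psi(s,\nu_N)+K\sqrt N}\quad\text{almost surely},$$

*and*

$$
0\ \ge\ -\frac1N\log R_N\ \ge\ \Psi(s,\nu_N)+\frac1N\log p_N-\frac K{\sqrt N}. \tag{4}
$$

**Theorem 2.** *Assume (H), let $\phi_0,\phi_1\in C_b^{1,2}$ solve (3), and take $\Psi=\phi_0$. Then, uniformly in the initial positions,*

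$$
N(R_N-1)=\mathbb E\int_s^T\Gamma(\phi_1)(t,\mu_t)\,dt+O(N^{-1/2}). \tag{5}
$$

*In particular, the relative error is $O(N^{-1/2})$.*

Section 2 proves Theorems 1 and A. Section 3 proves Theorems 2 and B. No result of [BH] is used.

### 1.4 Previous proofs and what is new

The only earlier proofs of Theorems A and B that I know are those in [BH].

- The proof of Theorem A follows the subsolution method of [DW, DSW]. It rewrites the second moment by a further change of measure, using a particle system with the control reversed. It then applies the Boué–Dupuis variational formula, runs a verification argument over all controls, and applies the variational formula a second time.
- The proof of Theorem B follows [S]. It derives Feynman–Kac equations for the two moments and compares their assumed expansions.

The devices used here have precedents. Removing the stochastic integral from a Girsanov weight by Itô's formula is classical; see [VW, F] for small-noise diffusions. Djehiche, Hult and Nyquist [DHN] bound a likelihood ratio pathwise by a subsolution, for finite-dimensional birth processes. Evaluating a solution of a linear equation on $\mathcal P_2$ along an empirical measure is standard in propagation of chaos [CST]. The Cauchy–Schwarz estimate (8) also appears in [BH].

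The results of [VW, F, DHN] concern a state space of fixed dimension and do not contain Theorems A and B. Ferré's criterion [F] gives only bounded relative error when the residual in the equation is of first order, as it is in Theorem 2.

The contribution of this note is a common direct proof, with three gains.

1. It uses no variational formula, auxiliary particle system or Feynman–Kac equation.
2. Theorem 1 is an almost sure bound for each fixed $N$. It needs no continuity or boundedness of $G$, so it also covers probabilities of events ($G\in\{0,\infty\}$), a case left to future work in [BH].
3. Theorem 2 gives vanishing relative error, with a rate, from (3) alone. In [BH] this rate requires assumed second-order expansions of both moments.

## 2. Proof of Theorems 1 and A

Inside time integrals, functions are evaluated at $(t,\mu_t)$ unless stated otherwise.

**Itô's formula.** Let $f\in C^{1,2}$ and let $I$ be uniform on $\{1,\dots,N\}$. The map $x\mapsto x_I$ is linear into $L^2$, and $x_I$ has law $\mu_x$. By the definition of the Lions derivative, the derivative of $x\mapsto f(t,\mu_x)$ in direction $h$ is therefore $\mathbb E\big[\partial_\mu f[x_I]\cdot h_I\big]$. This gives the first formula below, and applying the same rule to $\partial_\mu f$ gives the second:

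$$
\partial_{x_i}f(t,\mu_x)=\frac1N\partial_\mu f[x_i],\qquad
\partial^2_{x_i}f(t,\mu_x)=\frac1N\partial_z\partial_\mu f[x_i]+\frac1{N^2}\partial^2_\mu f[x_i,x_i].
$$

The ordinary Itô formula for $\hat X$ now reads

$$
f(T,\mu_T)-f(s,\nu_N)=\int_s^T\Big(\mathcal Af+\frac1N\Delta f\Big)dt+M^f_T, \tag{6}
$$

where

$$
M^f_t=\frac1N\sum_i\int_s^t\sigma^\top\partial_\mu f[\hat X^i]\cdot dW^i,\qquad
\langle M^f\rangle_T=\frac1N\int_s^T\Gamma(f)\,dt.
$$

**The estimator.** By the choice of controls, $\log Z=NM_T^\Psi-\frac N2\int_s^T\Gamma(\Psi)\,dt$. Eliminating $M^\Psi_T$ by (6) gives

$$
Y_N=\exp\Big(-N\Psi(s,\nu_N)-ND-\int_s^T\Delta\Psi\,dt\Big), \tag{7}
$$

where

$$
D=G(\mu_T)-\Psi(T,\mu_T)+\int_s^T\Big(\mathcal L\Psi-\frac12\Gamma(\Psi)\Big)dt.
$$

**The bound.** By (2), $D\ge0$. By Cauchy–Schwarz and the last bound in (2),

$$
|\Delta\Psi(t,\mu_x)|\le\frac{\|a\|_\infty}{2N}\sum_i\big|\partial_\mu^2\Psi[x_i,x_i]\big|
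\le\frac{\|a\|_\infty}{2\sqrt N}\Big(\sum_{i,j}\big|\partial_\mu^2\Psi[x_i,x_j]\big|^2\Big)^{1/2}
\le\frac{C\|a\|_\infty}2\sqrt N. \tag{8}
$$

Thus (7) gives $0\le Y_N\le B:=e^{-N\Psi(s,\nu_N)+K\sqrt N}$. Hence $\mathbb EY_N^2\le B\,\mathbb EY_N=Bp_N$, so $1\le R_N\le B/p_N$. This is (4), and Theorem 1 is proved.

Under the assumptions of Theorem A, the right side of (4) tends to $\Psi(s,\nu)-\gamma_1$, by the continuity of $\Psi$ and the definition of $\gamma_1$. All three assertions of Theorem A follow. ∎

## 3. Proof of Theorems 2 and B

**Proof of Theorem 2.** Now $D=0$. By (7), $Y_N$ is a deterministic multiple of $e^{-\varepsilon}$, where

$$\varepsilon=\int_s^T\Delta\phi_0\,dt-\phi_1(s,\nu_N).$$

This random variable is bounded by a constant independent of $N$. Apply (6) to $\phi_1$ and write $M=M_T^{\phi_1}$. By (3),

$$\varepsilon=M+\frac1N\int_s^T\Delta\phi_1\,dt=M+O(1/N).$$

The bracket $\langle M^{\phi_1}\rangle_T$ is at most a constant times $1/N$. Hence $\mathbb EM=0$ and $\mathbb EM^2=O(1/N)$, and the Burkholder–Davis–Gundy inequality gives $\mathbb EM^4=O(1/N^2)$.

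Since $\varepsilon$ is bounded, Taylor's formula gives

$$e^{-\varepsilon}=1-M+\eta,\qquad |\eta|\le \text{const}\cdot(M^2+1/N).$$

In particular, $\|\eta\|_{L^2}=O(1/N)$. Therefore

$$
R_N-1=\frac{\operatorname{Var}(M-\eta)}{(1+\mathbb E\eta)^2}=\mathbb EM^2+O(N^{-3/2}).
$$

By the Itô isometry, $N\,\mathbb EM^2=\mathbb E\int_s^T\Gamma(\phi_1)\,dt$. This proves (5). All constants depend only on $T-s$, $\|\sigma\|_\infty$ and the $C_b^{1,2}$ bounds of $\phi_0,\phi_1$. ∎

**Proof of Theorem B.** The first assertion is contained in Theorem 2. For the second, it remains to find the limit of the expectation in (5).

In our notation, the hypotheses say that $\phi_2,\xi_0,\xi_1,\xi_2$ are the unique $C_b^{1,2}$ solutions of

$$
\begin{aligned}
\mathcal A\phi_2+\Delta\phi_1-\tfrac12\Gamma(\phi_1)&=0,\\
\mathcal L\xi_0+\Gamma(\phi_0,\xi_0)-\tfrac12\Gamma(\xi_0)-\Gamma(\phi_0)&=0,\\
\mathcal L\xi_1+\Gamma(\phi_0-\xi_0,\xi_1)+\Delta\xi_0&=0,\\
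\mathcal L\xi_2+\Gamma(\phi_0-\xi_0,\xi_2)+\Delta\xi_1-\tfrac12\Gamma(\xi_1)&=0,
\end{aligned} \tag{9}
$$

with terminal values $0,2G,0,0$. Substitution and uniqueness give $\xi_0=2\phi_0$ and then $\xi_1=2\phi_1$. The first and last equations now show that $\chi=2\phi_2-\xi_2$ satisfies

$$\mathcal A\chi=-\Gamma(\phi_1),\qquad\chi(T,\cdot)=0.$$

Apply (6) to $\chi$ and take expectations:

$$\mathbb E\int_s^T\Gamma(\phi_1)\,dt=\chi(s,\nu_N)+O(1/N)\longrightarrow\chi(s,\nu).$$

To put this limit in the stated form, we use the standard chain rule for flows of marginal laws [CD, §5.6]. It states that if $d\bar X_t=\beta_t\,dt+\varsigma_t\,dW_t$, with $\bar X_s\in L^2$ and $\mathbb E\int_s^T(|\beta_t|^2+|\varsigma_t|^4)\,dt<\infty$, then for $f\in C_b^{1,2}$,

$$
df(t,\bar\mu_t)=\Big(\partial_tf+\mathbb E\Big[\beta_t\cdot\partial_\mu f[\bar X_t]+\tfrac12\varsigma_t\varsigma_t^\top:\partial_z\partial_\mu f[\bar X_t]\Big]\Big)dt.
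$$

It applies to the process in Theorem B, because $b$ has linear growth and $\sigma$, $\partial_\mu\phi_0$ are bounded. For that process the right side is $\mathcal Af(t,\bar\mu_t)\,dt$. Taking $f=\chi$ gives $\chi(s,\nu)=\int_s^T\Gamma(\phi_1)(t,\bar\mu_t)\,dt$. ∎

## Appendix. The reading of Theorem A

This appendix is not used in the proofs. It justifies the two conventions stated after Theorem A.

Take $[s,T]=[0,1]$ and write points of $\mathbb R^2$ as $(u,w)$. Let each particle solve

$$du=dW,\qquad dw=\beta(w)\,dt,\qquad \beta(w)=\mathbf 1_{\{w\ge1\}}\,w\log w,$$

starting from $y_i=(0,w_i)$. The second coordinate stays at $w_i$ if $w_i\le1$, and equals $w_i^{\,e^t}$ otherwise.

The coefficients are continuous, and the solution is explicit under any control. In both examples below, all but $o(N)$ of the $w_i$ are equal, and a controlled first coordinate is a Brownian motion plus the integral of the control. So the continuity, uniqueness and tightness assumptions of [BH] hold.

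Put

$$\psi(t,u)=-\log\frac{2+e^{(t-1)/2}\sin u}{3}.$$

Then $\psi\ge0$, $|\psi_u|\le1$ and $\psi_t+\frac12\psi_{uu}=\frac12\psi_u^2$. Fix $\kappa\in[0,1)$. Let $\theta$ be smooth and nondecreasing, equal to $\kappa$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. Define

$$G(\mu)=\int\psi(1,u)\,d\mu,\qquad\Psi(t,\mu)=\theta\Big(\int w\,d\mu\Big)\int\psi(t,u)\,d\mu.$$

Then $\Psi\in C_b^{1,2}$ and $\Psi(1,\cdot)\le G$. Since $\theta'$, $\psi$ and $\beta$ are nonnegative,

$$\mathcal L\Psi-\tfrac12\Gamma(\Psi)\ge\tfrac12(\theta-\theta^2)\int\psi_u^2\,d\mu\ge0.$$

So $\Psi$ is a subsolution in the sense of [BH]. Also $p_N=(2/3)^N$, so $\gamma_1=\psi(0,0)$, and $\gamma_2<2\gamma_1$ by the strict Jensen inequality for one particle.

The function $\theta_N(t)=\theta(\int w\,d\mu_t)$ is deterministic, and $v^i=-\theta_N\psi_u$. Itô's formula for $\psi(t,u^i_t)$ shows that $Y_N/p_N$ is the product of the stochastic exponentials of the $N$ independent, identically distributed martingales $-\int(1-\theta_N)\psi_u\,dW^i$. This has two consequences:

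- If $\theta_N\equiv\kappa$, then $R_N=r^N$ for a fixed $r>1$, since the factors are nonconstant.
- In every case $R_N\le\exp\big(N\int_0^1(1-\theta_N)^2dt\big)$, since a martingale with bracket at most $c$ has a stochastic exponential with second moment at most $e^c$.

**Weak convergence of $\nu_N$ does not suffice.** Let $w_{k^2}=2-2k$ for $k\ge1$, and $w_i=1$ otherwise. Then $\nu_N\to\nu=\delta_{(0,1)}$ weakly, and $\Psi(0,\nu)=\gamma_1$. But $\int w\,d\mu_t=1-\lfloor\sqrt N\rfloor^2/N\to0$. Thus $R_N=r^N$ for large $N$, and the scheme is not log-efficient.

**The limit need not exist.** Let $n_k=2^{2^k}$ for $k\ge1$. Put $w_{n_k}=\sqrt{n_k}/\log n_k$, and $w_i=0$ otherwise. Then $\frac1N\sum_{i\le N}w_i^2\to0$, so $\nu_N\to\nu=\delta_{(0,0)}$ in $\mathcal P_2$.

Along $N=n_k$, for every $t>0$,

$$\int w\,d\mu_t\ge n_k^{\,e^t/2-1}(\log n_k)^{-e^t}\to\infty.$$

Hence $\theta_N(t)\to1$ and $\frac1N\log R_N\to0$. Along $N=n_{k+1}-1$, uniformly in $t\le1$,

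$$\int w\,d\mu_t\le \frac{k\,n_k^{\,e/2}}{n_k^2-1}\to0.$$

Hence $\frac1N\log R_N=\log r>0$ for large $k$. So $\frac1N\log R_N$ has no limit. For $\kappa$ close to $1$, this example also satisfies $\Psi(0,\nu)=\kappa\gamma_1\ge\gamma_2-\gamma_1$.
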